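\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\qexp}{\mathrm{qexp}}
\newcommand{\FS}{\mathrm{FSexp}}
\newcommand{\ot}{\otimes}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cO}{{\mathcal O}}
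\newcommand{\sS}{{\mathsf S}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[A Frobenius theorem for quasi-Hopf algebras]
{A Frobenius theorem for quasi-Hopf algebras and the exponent problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{g}, Gelaki constructed basic quasi-Hopf algebras $A(q)$ which
cannot be twisted into Hopf algebras. The semisimple quotient of $A(q)$
has dimension $n$, yet the construction needs a root of unity $q$ of
order $n^2$. This order is intrinsic, since it is the order of the twist
in the Drinfeld center of that quotient. In general, such roots of unity
are measured by the exponent or quasi-exponent, and a basic problem in
the classification of Hopf and quasi-Hopf algebras is to determine how
large this invariant can be in a given dimension.

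Kashina \cite{ka} conjectured that the exponent of a semisimple Hopf
algebra $H$ divides $\dim H$. Etingof and Gelaki \cite{eg1} proved in
1999 that it divides $(\dim H)^3$, and as far as we know this is still
the best general bound. The group-theoretical case is the subject of the
recent paper \cite{li}. For semisimple quasi-Hopf algebras, Etingof
\cite{e} bounded the exponent by $(\dim H)^3$. Ng and Schauenburg
\cite{ns1} bounded the Frobenius--Schur exponent by $(\dim H)^4$, and by
$(\dim H)^2$ in the group-theoretical case. Without semisimplicity, the
quasi-exponent is known to be finite \cite{eg2,e}.

Our first result extends to all finite dimensional quasi-Hopf algebras
the theorem of Frobenius that, for a set of primes $\pi$, the number of
$\pi'$-elements of a finite group $G$ is divisible by $|G|_{\pi'}$.
Collect the blocks of the Drinfeld double $D(H)$ according to the
$\pi$-part of the eigenvalue of Drinfeld's central element $uS(u)$. We
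show that {\em each of the resulting ideals has dimension divisible by
the $\pi'$-part of $\dim D(H)$} (Theorem \ref{main}). The theorem holds
for every nondegenerate braided finite tensor category. The question of a
Frobenius theorem for semisimple Hopf algebras was raised by Shimizu
\cite{sh1}, in terms of indicators; see Corollary \ref{ind}.

From this we deduce that {\em the quasi-exponent of every finite
dimensional quasi-Hopf algebra $H$ divides $8(\dim H)^2$} (Theorem
\ref{main2}). The example above shows that this is best possible at every
odd prime. Thus the square which appears in \cite{g} is the worst that
can happen, with or without semisimplicity.

For Hopf algebras we go below the square. We prove that {\em
$\exp(H)^3$ divides $16(\dim H)^4$ for every semisimple Hopf algebra
$H$}, and that the same holds, with another constant, for the
quasi-exponent of an arbitrary finite dimensional Hopf algebra (Theorem
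\ref{main3}). So the power $3$ of \cite{eg1} drops to $4/3$, and
Kashina's conjecture holds at every odd prime whose cube does not divide
$\dim H$. We do not prove the conjecture in full, and we have not
optimized the constants.

The proof of Theorem \ref{main} uses the action of the modular group. Its
arithmetic is controlled by rotation operators, following the method of
Sommerh\"auser and Zhu \cite{sz} and of Ng and Schauenburg \cite{ns2}.
Lemma \ref{galois} is a nonsemisimple form of the Galois symmetry of
\cite{dln}. The separation of the semisimple and unipotent parts of the
twist in Lemma \ref{lantern} was observed for the restricted quantum
$\mathfrak{sl}_2$ in \cite{fgst}. Congruences between rotations and
tensor powers go back to \cite{ksz}, and determinant arguments like that
of Lemma \ref{det} go back to \cite{eg1}.

\section{Preliminaries}

\subsection{}
We work over $\C$ and use the terminology of \cite{egno}. Let $\B$ be a
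finite tensor category. We write $d$ for the Frobenius--Perron dimension,
and $P_L$ for the projective cover of a simple object $L$. For a block
$b$ of $\B$ set
$$d(b):=\sum_{L\in b}d(L)d(P_L),$$
so that $d(\B)=\sum_bd(b)$. We call $\B$ {\em modular} if it is ribbon
and its braiding is nondegenerate \cite{sh2}. Semisimplicity is not
assumed. If $H$ is a quasi-Hopf algebra of dimension $D$, then the center
$\cZ(\Rep H)=\Rep\, D(H)$ is integral and nondegenerate, its dimension is
$D^2$, and $d(b)$ is the dimension of the block $b$ of $D(H)$.

Let $\B$ be braided, and write $c^2$ for the double braiding. There is a
canonical automorphism $\vartheta$ of the identity functor, the inverse
of the element $uS(u)$ of \cite{d}, which satisfies
\begin{equation}\label{vartheta}
\vartheta_{X\ot Y}=(c^2)^2(\vartheta_X\ot\vartheta_Y).
\end{equation}
If $\B$ has a ribbon twist $\theta$, then $\vartheta=\theta^2$. On a
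block $b$ each of these has a single eigenvalue, $\vartheta_b$ or
$\theta_b$, which is a root of unity \cite{e}.

The {\em quasi-exponent} $\qexp(H)$ is the least $n$ such that $(c^2)^n$
is unipotent in $\cZ(\Rep H)$ \cite{eg2,e}. By (\ref{vartheta}), it
divides twice the least common multiple of the orders of the
$\vartheta_b$. If $H$ is semisimple, then $\cZ(\Rep H)$ has a canonical
ribbon structure whose quantum dimensions equal $d$. The order of its
twist is the {\em Frobenius--Schur exponent} $\FS(H)$ \cite{ns1}. For a
semisimple Hopf algebra this twist is $u^{-1}$, and
$\FS(H)=\exp(H)$ \cite{eg1,ns1}.

If $\pi$ is a set of primes, $\pi'$ denotes its complement. The $\pi$-part
of an integer, or of an element $x$ of finite order, is denoted by
$x_\pi$.

\subsection{}\label{modular}
Let $\B$ be modular, and let $\LL=\int^XX^*\ot X$ be its coend. Set
$V:=\Hom(\one,\LL)$. We use the graphical calculus of \cite{ly,v,dggpr},
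in which a closed oriented framed component of a ribbon graph may be
colored by an element $x\in V$. One cuts the component, leads its ends to
the bottom along a band, and composes the resulting morphism out of $\LL$
with $x$. Since $x$ is a morphism from $\one$, the result does not depend
on the band, and it is an isotopy invariant. A colored link in the solid
torus defines an element of $V$. Juxtaposition of links gives the product
of $V$, and $z\in\End(\id_\B)$ acts on $V$ by inserting $z$ across all
strands. We write $M(x)$ for the operator of multiplication by $x\in V$.

The following facts can be found in \cite{ly,sh2,fgr,gr}.

\begin{enumerate}
\item The core colored by an object $X$ gives its character $[X]\in V$.
This identifies $K:=K_0(\B)\ot\C$ with a subalgebra of $V$. If an
endomorphism $\phi$ of $X$ is inserted, one gets
$\sum_\lambda\lambda[X_\lambda]$, where the $X_\lambda$ are the
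generalized eigenspaces of $\phi$.

\item Let $\Phi(x)_Y$ be the value of a strand $Y$ which is encircled,
with linking number $+1$, by a circle colored by $x$. Then
$\Phi:V\to\End(\id_\B)$ is an algebra isomorphism.

\item There are an invertible operator $\sS$ on $V$ and an algebra
involution $x\mapsto\bar x$ of $V$, with $\overline{[X]}=[X^*]$, such that
$$\sS M(x)\sS^{-1}=\Phi(x),\qquad \sS\Phi(x)\sS^{-1}=M(\bar x).$$
Let $\sT$ be the action of $\theta$, and let
$\sU:=\sS^{-1}\sT\sS=M(\Phi^{-1}(\theta))$. Then
$\sT\sU\sT=\sU\sT\sU$ is a multiple of $\sS^{\pm1}$ (the sign depends on
conventions), and $\sS^4$ is a scalar.

\item The span $\cP\subset K$ of the characters of the projective objects
is stable under $\sS$ \cite{gr}.
\end{enumerate}

Let $e_b\in\End(\id_\B)$ be the idempotent of the block $b$. Then the
$\epsilon_b:=\Phi^{-1}(e_b)$ are the primitive idempotents of $V$. We
write $\chi_b$ for the character of $V$ with $\chi_b(\epsilon_b)=1$. Thus
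$\Phi(x)$ acts by $\chi_b(x)$ on the simple objects of $b$.

\section{The main results}

\subsection{}
Until the end of the proof of Proposition \ref{frobmod}, $\B$ is a modular
category, and $N$ is the least common multiple of the orders of the
$\theta_b$.

\begin{lemma}\label{idem}
All idempotents of $V$ lie in $K$.
\end{lemma}

\begin{proof}
We first construct a $K$-linear projection $\rho:V\to K$. Fix an
epimorphism $q:Q\to\one$ with $Q$ projective. Let $E=\Hom(P,-)$ with $P$
projective; every exact functor from $\B$ to vector spaces has this form.
By Yoneda's lemma, the natural surjection $E(X\ot Q)\to E(X)$ has a
natural section $s_X$. Since $\Hom(Q,-)$ is exact, $\Hom(Q,\LL)$ is the
coend of the spaces $\Hom(X\ot Q,X)$. So the formula
$\phi\mapsto\Tr(E(\phi)s_X)$ defines a functional on $\Hom(Q,\LL)$. Let
$\langle E,x\rangle$ be its value at $xq$.

This number does not depend on $s$. Indeed, choose a projective $Q'$
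mapping onto $\ker q$. By Yoneda's lemma, the difference of two sections
factors through a natural map $E(X)\to E(X\ot Q')$. So the difference of
the two functionals factors through $\Hom(Q',\LL)$, where $xq$ becomes
zero.

It follows that $\langle E,x\rangle$ is additive in $E$, and that
$$\langle E,[Y]\rangle=\dim E(Y),\qquad
\langle E,[Y]x\rangle=\langle E(Y\ot-),x\rangle.$$
Hence $\rho(x):=\sum_L\langle\Hom(P_L,-),x\rangle[L]$ is the required
projection.

By (1), $\cP$ is stable under $\End(\id_\B)$. By (3) and (4), it is
therefore an ideal of $V$. So $xy=\rho(xy)=\rho(x)y$ for $x\in V$ and
$y\in\cP$. Every character $\chi_b$ occurs in the $V$-module $\cP$,
because $\sS(\epsilon_b\cP)=e_b\cP\ne0$. Thus $\chi_b=\chi_b\circ\rho$,
and the $\chi_b$ remain distinct on $K$. The lemma follows.
\end{proof}

So the $\chi_b$ are precisely the characters of $K$. Let $b_0$ be the
block with $\chi_{b_0}=d$. Then $\epsilon_{b_0}=R/d(\B)$, where
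$R:=\sum_Ld(L)[P_L]$. The first assertion of the next lemma gives the
simple projective object of \cite{cw,gr}.

\begin{lemma}\label{planch}
The block $b_0$ has only one simple object $\St$, and it is projective.
For every block $b$, the coefficient of $[\St]$ in $\epsilon_b[\St]$
equals $d(b)/d(\B)$.
\end{lemma}

\begin{proof}
Let $X\in b_0$ be simple, and let $P\neq 0$ be projective. The map
$\Phi([P])_X=d(P)\,\id_X$ factors through the projective object
$P^*\ot P\ot X$. So $X$ is projective and injective, which proves the
first assertion.

By (3) and (4), $\sS[\St]$ is an eigenvector of $K$ in $K$ with
eigenvalue $d$. Hence it is a nonzero multiple of $R$. Let $\mu$ be the
coefficient in question, so that $e_{b_0}(\epsilon_b[\St])=\mu[\St]$.
Applying $\sS$, and using that $\bar\epsilon_{b_0}=\epsilon_{b_0}$, we get
$\epsilon_{b_0}(e_bR)=\mu R$. The left side is $d(b)R/d(\B)$.
\end{proof}

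Let $\sT=\sT_s\sT_u$ and $\sU=\sU_s\sU_u$ be the Jordan decompositions.
Then
$$\sT_s=\sum_b\theta_be_b,\qquad \sU_s=M(\tau),\quad\text{where}\quad
\tau:=\sum_b\theta_b\epsilon_b.$$
Let $W\subset\End_\C(V)$ be the algebra generated by all $e_b$ and
$M(\epsilon_b)$. It contains $\sT_s$ and $\sU_s$, and it preserves $K$ by
Lemma \ref{idem}.

\begin{lemma}\label{lantern}
The operators $\sT_u$ and $\sU_u$ commute with $W$.
\end{lemma}

\begin{proof}
Fix $x_1,x_2,x_3\in V$. Let $A$ be the algebra of natural endomorphisms of
the functor $X_1\ot X_2\ot X_3$ generated by the framed pure braids. It is
finite dimensional, since such an endomorphism is determined by its value
on projective generators. Closing up, with the colors $x_1,x_2,x_3$, gives
a linear map $t:A\to V$. We have $t(gh)=t(hg)$ by isotopy invariance.

We claim that $g\mapsto t(\log g_u)$ is a homomorphism $A^\times\to V$.
Write $A=A_0\oplus J$, with $A_0$ semisimple and $J$ the radical. Replace
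$t$ by the trace which equals $t$ on $J$ and vanishes on $A_0$. This does
not change its values on nilpotent elements. Now
$g_0\exp(j)\mapsto t(j)$, for $g_0\in A_0^\times$ and $j\in J$, is a
homomorphism of algebraic groups with differential $t$. It kills
semisimple elements, so it sends $g$ to $t(\log g_u)$, as claimed.

Apply this homomorphism to the lantern relation
$\theta_{12}\theta_{13}\theta_{23}=\theta_{123}\theta_1\theta_2\theta_3$,
where $\theta_I$ is the full twist of the strands in $I$. Setting
$\sL:=\log\sT_u$, we obtain
\begin{multline*}
\sL(x_1x_2)x_3+\sL(x_1x_3)x_2+\sL(x_2x_3)x_1\\
=\sL(x_1x_2x_3)+\sL(x_1)x_2x_3+\sL(x_2)x_1x_3+\sL(x_3)x_1x_2.
\end{multline*}
This says that $[[\sL,M(x_1)],M(x_2)]$ is a multiplication operator. So
$(\mathrm{ad}\,M(\epsilon_b))^3$ kills $\sL$. Since $M(\epsilon_b)$ is
idempotent, $(\mathrm{ad}\,M(\epsilon_b))^3=\mathrm{ad}\,M(\epsilon_b)$.
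Thus $\sL$ commutes with $M(\epsilon_b)$, and it clearly commutes with
$e_b$. This proves the lemma for $\sT_u$. For $\sU_u$, conjugate by $\sS$,
which normalizes $W$.
\end{proof}

Let the braid group on the generators $\sT,\sU$ act on $\Z^2$ by
$$\sT(m,l)=(m,l+m),\qquad \sU(m,l)=(m-l,l).$$
It is transitive on primitive vectors. The stabilizer of $(1,0)$ is
generated by $\sU$ and $(\sT\sU\sT)^4$, and both of these commute with
$M(V)$. So for a primitive vector $v=\gamma(1,0)$ and $x\in V$ we may
define
$$w_v(x):=\gamma M(x)\gamma^{-1}.$$

For objects $X,Y$ and $m\ge1$, consider the natural automorphism
$$\delta_m:=c_1c_2\cdots c_{m-1}\xi$$
of $X^{\ot m}\ot Y$. Here $c_i$ braids the $i$th and the $(i+1)$st copies
of $X$, and $\xi$ acts by $\theta_{X\ot Y}(\id\ot\theta_Y^{-1})$ on the
last two factors. The usual formula for the full twist reads
\begin{equation}\label{root}
\delta_m^m=\theta_{X^{\ot m}\ot Y}\,(\id\ot\theta_Y^{-1}).
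\end{equation}

\begin{lemma}\label{torus}
Let $m,l$ be coprime positive integers, and let $Y$ be simple. Then
$$w_{(m,l)}([X])\,[Y]=\sum_{\zeta^{mN}=1}\zeta^l\,[(X^{\ot m}\ot Y)_\zeta],$$
where the subscript denotes the generalized eigenspace of $\delta_m$.
\end{lemma}

\begin{proof}
For $x\in V$, let $W_{m,l}\,x\in V$ be the closure of $\delta_m^l$, with
the last strand colored by $x$. By (1) and (\ref{root}), $W_{m,l}[Y]$ is
the right side of the formula. So we must show that
$W_{m,l}=w_{(m,l)}([X])$. We have $W_{1,0}=M([X])$, and (\ref{root}) gives
$\sT W_{m,l}=W_{m,l+m}\sT$.

The tangle which computes $\Phi(W_{m,l}\,x)_Y$ is a positive Hopf link,
with components $Y$ and $x$, together with a torus knot colored by $X$.
The knot lies on the torus between the two components and has the surface
framing. It links $Y$ exactly $m$ times and $x$ exactly $l$ times. Since
the Hopf link is symmetric, the same knot is the closure of $\delta_l^m$
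around $Y$, and then the circle $x$ encircles all the strands. Thus
$$\Phi(W_{m,l}\,x)_Y=
\mathrm{tr}_{X^{\ot l}}\bigl(\Phi(x)_{X^{\ot l}\ot Y}\,\delta_l^m\bigr),$$
where $\mathrm{tr}$ is the left partial trace. Replace $x$ by $\sU x$.
Since $\Phi(\sU x)=\theta\Phi(x)$, we get from (\ref{root}) that
$W_{m,l}\sU=\sU W_{m+l,l}$.

The operators $w_{(m,l)}([X])$ satisfy the same two recursions. Every
coprime positive pair is reached from $(1,1)=\sT(1,0)$ by the moves
$(m,l)\mapsto(m,l+m)$ and $(m,l)\mapsto(m+l,l)$, so we are done.
\end{proof}

Let $K^s$ be the span of the $\epsilon_b$. It is the maximal semisimple
subalgebra of $K$, so it is spanned by rational combinations of the
classes $[L]$. By Lemma \ref{lantern}, conjugation by $\sT$ and $\sU$
agrees on $W$ with conjugation by $\sT_s$ and $\sU_s$. So the operators
$w_v(x)$, $x\in K^s$, lie in $W$, and by (3) they generate it.

From now on we restrict these operators to $K$, and regard them as
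matrices in the basis $\{[L]\}$. An automorphism $\sigma$ of $\C$ acts on
the entries. We let $a=a(\sigma)$ be the power to which it raises roots of
unity.

\begin{proposition}\label{period}
For $x\in K^s$, the matrix $w_v(x)$ depends only on $v$ modulo $N^2$. If
$x$ is rational, then $\sigma(w_{(m,l)}(x))=w_{(m,al)}(x)$.
\end{proposition}

\begin{proof}
We may assume that $x$ is rational, and we omit it from the notation.
Since $\sT_s^N=\sU_s^N=1$, we have
\begin{equation}\label{shift}
w_{(m,l+Nm)}=w_{(m,l)}=w_{(m+Nl,l)}.
\end{equation}
Let $m,l>0$. By Lemma \ref{torus}, the entries of $w_{(m,l)}$ lie in
$\Q(\zeta_{mN})$, and $\sigma(w_{(m,l)})=w_{(m,l')}$ for every positive
$l'\equiv al$ modulo $mN$. In particular, the entries of
$w_{(m,1)}=w_{(m+N,1)}$ lie in
$$\Q(\zeta_{mN})\cap\Q(\zeta_{(m+N)N})\subset\Q(\zeta_{N^2}).$$
If $l$ is prime to $mN$, then $w_{(m,l)}$ is the image of $w_{(m,1)}$
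under $\zeta\mapsto\zeta^l$. So it depends only on $m$ modulo $N$ and on
$l$ modulo $N^2$.

Now take any two primitive vectors which are congruent modulo $N^2$.
Applying the same power of $\sT_s$ to both, we can make their second
coordinates nonzero and prime to $N$. Then, by (\ref{shift}), we can make
all the coordinates positive, without changing $m$ modulo $N$ or $l$
modulo $N^2$. This proves the first assertion. The second follows by the
same reduction, since $\sigma(\sT_s)=\sT_s^a$ on $K$.
\end{proof}

By Lemma \ref{idem}, $\sigma$ permutes the $\epsilon_b$. Write
$\sigma(\epsilon_b)=\epsilon_{\sigma b}$, so that
$\chi_{\sigma b}=\sigma\circ\chi_b$ on $K_0(\B)$.

\begin{lemma}\label{galois}
{\rm (i)} For every prime $r$, the operators $(\sT_s)_r$ and
$(\sU_s)_{r'}$ commute on $K$.

{\rm (ii)} For every $\sigma$ there is a root of unity $c_\sigma$ such
that for all blocks $b$,
\begin{equation}\label{sym}
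\theta_{\sigma b}=c_\sigma\,\theta_b^{a^2},\qquad
\frac{d(\sigma b)}{d(\B)}=\sigma\Bigl(\frac{d(b)}{d(\B)}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $(\sT_s)_r=\sT_s^\alpha$ and $(\sU_s)_{r'}=\sU_s^{1-\alpha}$,
where $\alpha\equiv1$ modulo $N_r^2$ and $\alpha\equiv0$ modulo
$N_{r'}^2$. The commutator of $\sT^\alpha$ and $\sU^{1-\alpha}$ acts
trivially on $(\Z/N^2\Z)^2$. So, by Proposition \ref{period}, the
commutator of our two operators centralizes $W|_K$. In particular it
commutes with both of them. Its order therefore divides both $N_r$ and
$N_{r'}$, so it is trivial.

(ii) The second formula follows from Lemma \ref{planch}. Let $a'$ be
inverse to $a$ modulo $N^2$. By Proposition \ref{period}, conjugation by
$\sigma(\sU_s)$ takes $w_{(m,l)}(x)$ to $w_{(m-a'l,l)}(x)$, and so does
conjugation by $\sU_s^{a'}$. Hence multiplication by
$y:=\sigma(\tau)\tau^{-a'}$ commutes with $e_{b_0}$ on $K$, and $y[\St]$
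is a multiple of $[\St]$. All the vectors $\epsilon_b[\St]$ are nonzero by
Lemma \ref{planch}, so $y$ is a scalar. Since
$\chi_{\sigma b}(y)=\theta_b^a\,\theta_{\sigma b}^{-a'}$, the first formula
follows.
\end{proof}

The next lemma is the key step. We call an algebraic number {\em
$r$-integral} if it lies in every valuation ring of $\overline\Q$ above
the prime $r$.

\begin{lemma}\label{integral}
The coefficients of $\tau_{r'}$ in the basis $\{[L]\}$ are $r$-integral.
\end{lemma}

\begin{proof}
Suppose that they do not all lie in a valuation ring $\cO$ above $r$. Let
$\mathfrak m$ be its maximal ideal. Choose $\lambda\in\mathfrak m$ so that
the coefficients $y_L$ of $y:=\lambda\tau_{r'}$ lie in $\cO$, but not all
in $\mathfrak m$. Then $y^N=\lambda^N\equiv0$ modulo $\mathfrak m$. Choose
a power $m\ge N$ of $r$ such that
$$m\equiv0\ (\mathrm{mod}\ N_r^2),\qquad m\equiv1\ (\mathrm{mod}\ N_{r'}^2),
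\qquad y_L^m\equiv y_L\ (\mathrm{mod}\ \mathfrak m)\ \text{ for all }L.$$
We compute $w_{(m,1)}(y)[\one]$ in two ways.

Let $\zeta$ be an eigenvalue of $\delta_m$ on $L^{\ot m}\ot\one$. By
(\ref{root}), the twist has the eigenvalue $\zeta^m$ on the corresponding
summand. Also, $\zeta\equiv\zeta_{r'}=(\zeta^m)_{r'}$ modulo
$\mathfrak m$. So Lemma \ref{torus} and the commutativity of $K$ give
$$w_{(m,1)}(y)[\one]\equiv(\sT_s)_{r'}\sum_Ly_L[L]^m
\equiv(\sT_s)_{r'}\,y^m\equiv0\pmod{\mathfrak m}.$$

On the other hand, $(m,1)$ is congruent to $(0,1)$ modulo $N_r^2$ and to
$(1,1)$ modulo $N_{r'}^2$. By Proposition \ref{period}, on $K$ we have
$$w_{(m,1)}(y)=\gamma M(y)\gamma^{-1},\qquad
\gamma:=(\sT_s)_{r'}(\sU_s)_r(\sT_s)_r.$$
By Lemma \ref{galois}(i), the last two factors of $\gamma$ commute with
$M(y)=\lambda(\sU_s)_{r'}$. Since $\sT_s$ fixes $[\one]$, we get
$w_{(m,1)}(y)[\one]=(\sT_s)_{r'}\,y$. But $(\sT_s)_{r'}$ is a diagonal
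matrix of roots of unity, so this is not zero modulo $\mathfrak m$. This
is a contradiction.
\end{proof}

\begin{proposition}\label{frobmod}
Let $\pi$ be a set of primes, and let $\zeta$ be a root of unity. Then
$\sum_{b:\,(\theta_b)_\pi=\zeta}d(b)/d(\B)$ is $r$-integral for every prime
$r\notin\pi$.
\end{proposition}

\begin{proof}
The element $\tau_\pi$ is a power of $\tau_{r'}$, and its order is prime
to $r$. So by Lemma \ref{integral}, its spectral idempotent
$\sum_{b:\,(\theta_b)_\pi=\zeta}\epsilon_b$ has $r$-integral coefficients.
Multiply it by $[\St]$ and apply Lemma \ref{planch}.
\end{proof}

The double of a nonsemisimple quasi-Hopf algebra need not be ribbon, so we
now remove this assumption.

\begin{proposition}\label{general}
Let $\B$ be a nondegenerate braided finite tensor category. Then
Proposition \ref{frobmod} holds with $\vartheta$ in place of $\theta$.
Moreover, each $\sigma$ defines a permutation of the blocks for which
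{\rm(\ref{sym})} holds with $\vartheta$ in place of $\theta$.
\end{proposition}

\begin{proof}
Let $\tilde\B$ be the ribbon extension of $\B$ \cite{rt}. Its objects are
the pairs $(X,t)$, where $t$ is an automorphism of $X$ with
$t^2=\vartheta_X$. The tensor product is $(X\ot X',c^2(t\ot t'))$, and the
twist is $t$. Every block of $\B$ gives two blocks of $\tilde\B$. They are
interchanged by the invertible object $A:=(\one,-1)$, whose quantum
dimension is $-1$.

The category $\B$ is unimodular, hence so is $\tilde\B$. A unimodular
ribbon category is spherical (see \cite[Section 8.10]{egno}), so its
center is modular, with the induced pivotal structure \cite{sh3}. Thus
$\M:=\cZ(\tilde\B)$ is modular, and $d(\M)=4d(\B)^2$. The double braiding
with $A$ defines a grading $\M=\M_0\oplus\M_1$. The de-equivariantization
of $\M_0$ by $A$ is $\cZ(\B)=\B\boxtimes\B^{\rev}$ (cf.\ \cite{gnn,sh2}),
and the twist of $\M$ identifies $\M_0$ with the ribbon extension of this
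category. So the blocks of $\M_0$ are the triples $\beta=(b,b',\pm)$, with
$b,b'$ blocks of $\B$, and
$$d(\beta)=d(b)d(b'),\qquad \theta_\beta^2=\vartheta_b/\vartheta_{b'}.$$
These are exactly the blocks of $\M$ with $\chi_\beta(A)=-1$.

Let $\bar K$ and $\bar K'$ be the quotients of $K_0(\tilde\B)$ and
$K_0(\tilde\B^{\rev})$ by $[A]+1$. Then
$K_0(\M_0)/([A]+1)=\bar K\ot\bar K'$. On this ring, $\chi_\beta$ is a
product $\chi_b\ot\chi'_{b'}$, since $\tilde\B$ and $\tilde\B^{\rev}$
centralize each other. Two characters of $K_0(\M)$ which agree on
$K_0(\M_0)$ are equal or differ by the sign of the grading, and this sign
corresponds to $\beta\mapsto A\ot\beta$. Hence the $\chi_b$ are distinct,
and they are all the characters of $\bar K$. The same holds for the
$\chi'_{b'}$ and $\bar K'$. So $\sigma$ permutes each of the two families,
and the formulas (\ref{sym}) for $\M$ give those for $\B$: fix $b'$ in the
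first formula, and sum over $b'$ in the second.

Let $r\notin\pi$, and let $\cO$ be a valuation ring above $r$. The element
$\tau_\pi^2$ of $\M$ has coefficients in $\cO$ by Lemma \ref{integral}. It
is supported on $\M_0$, because $\theta^2_{A\ot\beta}=\theta^2_\beta$. Map
it to $\bar K\ot\bar K'\ot\cO$, and apply to the factor $\bar K'$ the
character of the block of $\one$. We get an element of $\bar K\ot\cO$, of
finite order prime to $r$, on which $\chi_b$ takes the value
$(\vartheta_b)_\pi$. Its spectral idempotent for $\zeta$ lies in
$\bar K\ot\cO$. Lift this idempotent to $y\in K_0(\tilde\B)\ot\cO$. Then
$(1-[A])y$ is twice the sum of the $\epsilon_\beta$ over all
$\beta=(b,b',\pm)$ with $(\vartheta_b)_\pi=\zeta$. By Lemma \ref{planch},
$\cO$ contains
$$\frac{2}{4d(\B)^2}\sum_{b:\,(\vartheta_b)_\pi=\zeta}2d(b)d(\B)
=\sum_{b:\,(\vartheta_b)_\pi=\zeta}\frac{d(b)}{d(\B)}.\qedhere$$
\end{proof}

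Propositions \ref{frobmod} and \ref{general} together give the Frobenius
theorem.

\begin{theorem}\label{main}
Let $\B$ be a nondegenerate braided finite tensor category. Let
$\eta=\vartheta$, or let $\eta$ be a ribbon twist of $\B$. For a set of
primes $\pi$ and a root of unity $\zeta$, put
$$m_\pi(\zeta):=\sum_{b:\,(\eta_b)_\pi=\zeta}d(b).$$
Then $m_\pi(\zeta)/d(\B)$ is $r$-integral for all primes $r\notin\pi$. In
particular, if $\B$ is integral then $m_\pi(\zeta)$ is divisible by
$d(\B)_{\pi'}$.
\end{theorem}

\begin{corollary}\label{ind}
Let $H$ be a semisimple quasi-Hopf algebra, and let $n$ be a multiple of
$\FS(H)_p$ for a prime $p$. Then the $n$th Frobenius--Schur indicator
$\nu_n(H)$ of the regular representation is divisible by $(\dim H)_p$.
\end{corollary}

\begin{proof}
By \cite[Theorem 4.1]{ns1},
$\nu_n(H)=(\dim H)^{-1}\sum_bd(b)\theta_b^n$, and here $\theta_b^n$
depends only on $(\theta_b)_{p'}$. Apply Theorem \ref{main} with
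$\pi=p'$.
\end{proof}

\begin{remark}
For $H=\C[G]$, $\nu_n(H)$ is the number of solutions of $x^n=1$ in $G$. So
Corollary \ref{ind} contains the theorem of Frobenius quoted in the
introduction.
\end{remark}

\subsection{}\label{count}
Let $\B$ be integral and nondegenerate, and let $\eta$ be as in Theorem
\ref{main}. Let $n$ be the least common multiple of the orders of the
$\eta_b$. Fix a prime $p$, and write $n_p=p^k$ and $d(\B)_p=p^v$.

Choose $\sigma$ so that $a=a(\sigma)$ is a primitive root modulo $p^2$ if
$p$ is odd, and $a\equiv5$ modulo $8$ if $p=2$. Let $p^w$ be the $p$-part
of $a^2-1$. So $w=3$ for $p=2$, $w=1$ for $p=3$, and $w=0$ otherwise.
Choose a root of unity $\kappa$ of $p$-power order with
$\kappa^{1-a^2}=(c_\sigma)_p$, and set $t_b:=(\eta_b)_p/\kappa$. Then
(\ref{sym}) becomes
$$t_{\sigma b}=t_b^{a^2},\qquad d(\sigma b)=d(b).$$

Let $p^l$ be the largest order of a $t_b$. We have $l\ge k$, since
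$\eta=1$ on the block of $\one$. Let $O$ be the orbit, under
$t\mapsto t^{a^2}$, of some $t_b$ of order $p^l$. If $l\ge\max(1,w)$, then
\begin{equation}\label{orbit}
|O|=\tfrac{p-1}{2}\,p^{l-1}\ \text{ for }p\ge5,\qquad
|O|=p^{l-w}\ \text{ for }p=2,3.
\end{equation}

\begin{lemma}\label{mass}
Suppose that $p^j$ divides $m_p(\zeta)$ for some $\zeta\in\kappa O$. Then
$|O|\,p^j\le p^v$. The inequality is strict unless $O$ contains all the
$t_b$.
\end{lemma}

\begin{proof}
The positive integer $m_p(\zeta)$ is the same for all $\zeta\in\kappa O$.
It is divisible by $p^jd(\B)_{p'}$, by Theorem \ref{main}. The sum of the
$m_p(\zeta)$ over all $\zeta$ is $p^vd(\B)_{p'}$.
\end{proof}

\begin{proposition}\label{bound}
The number $n$ divides $4d(\B)$. If $d(\B)$ is odd, then $n$ divides
$d(\B)$.
\end{proposition}

\begin{proof}
If $v=0$, then by Theorem \ref{main} only one $m_p(\zeta)$ is nonzero, so
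$k=0$. In general we must show that $k\le v$ for odd $p$, and that
$k\le v+2$ for $p=2$. We may assume that $k\ge\max(1,w)$, and we apply
Lemma \ref{mass} with $j=0$.

If $p\ge5$, then $2p^{k-1}\le|O|\le p^v$, so $k\le v$. Let $p=2$ or $3$.
If $O$ contains all the $t_b$, then every $(\eta_b)_p$ is a ratio of two
elements of $O$. Its order is then at most $p^{l-w}=|O|\le p^v$, so
$k\le v$. Otherwise $p^{l-w}<p^v$, so $k\le v+w-1$.
\end{proof}

Applying this to $\cZ(\Rep H)$, we obtain our second theorem.

\begin{theorem}\label{main2}
Let $H$ be a quasi-Hopf algebra of finite dimension $D$. Then $\qexp(H)$
divides $8D^2$. If $H$ is semisimple then $\FS(H)$ divides $4D^2$, and it
divides $D^2$ when $D$ is odd.
\end{theorem}

\begin{remark}
The semisimple quotient of the algebra $A(q)$ of \cite{g} has dimension
$n$ and Frobenius--Schur exponent $n^2$; for odd $n$ its quasi-exponent is
$n^2$ as well. So Theorem \ref{main2} is sharp at every odd prime.
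\end{remark}

\begin{corollary}
Kashina's conjecture holds for semisimple factorizable Hopf algebras of
odd dimension.
\end{corollary}

\begin{proof}
Here $\B=\Rep H$ is modular and $\cZ(\B)=\B\boxtimes\B^{\rev}$. So
$\exp(H)$ is the order of the twist of $\B$, and Proposition \ref{bound}
applies to $\B$.
\end{proof}

\subsection{}
For Hopf algebras the bound of Theorem \ref{main2} can be lowered.

\begin{theorem}\label{main3}
Let $H$ be a Hopf algebra of finite dimension $D$.

{\rm (i)} If $H$ is semisimple, then $\exp(H)^3$ divides $16D^4$.

{\rm (ii)} In general, $\qexp(H)^3$ divides $2^{14}3^3D^4$.
\end{theorem}

\begin{corollary}
Let $p$ be a prime such that $p^3$ does not divide $\dim H$. Suppose that
$p\ge5$, or that $p=3$ and $H$ is semisimple. Then $\qexp(H)_p$ divides
$\dim H$. In particular, Kashina's conjecture holds for all semisimple
Hopf algebras of odd cube-free dimension.
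\end{corollary}

\begin{proof}
If $3k\le4e$ and $e\le2$, then $k\le e$.
\end{proof}

It remains to prove Theorem \ref{main3}. The point is that, for a Hopf
algebra, a twist of large order can occur only on modules of large
dimension.

Recall that $D(H)$ contains $H$ and $H':=H^{*\mathrm{cop}}$ as Hopf
subalgebras, and that $D(H)=H'\ot H$ as a vector space. Its $R$-matrix is
$\mathcal R=\sum_ih_i\ot h^i\in H\ot H'$. The Drinfeld element
$u=\sum_iS(h^i)h_i$ satisfies \cite{d}
$$uxu^{-1}=S^2(x),\qquad
\Delta(u)=(\mathcal R_{21}\mathcal R)^{-1}(u\ot u).$$

\begin{lemma}\label{det}
For every finite dimensional $D(H)$-module $X$ we have
$\det(u|_X)^D=\pm1$.
\end{lemma}

\begin{proof}
For an $H$-module $E$ and an $H'$-module $F$, set
$r(E,F):=\det(\mathcal R|_{E\ot F})$. Since
$(S\ot\id)\mathcal R=\mathcal R^{-1}$ and
$(S\ot S)\mathcal R=\mathcal R$, dualizing either argument inverts $r$.
The regular modules are self-dual, so $r(H,F)=\pm1$ and $r(E,H')=\pm1$.

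Consider $\Ind\,E:=D(H)\ot_HE=H'\ot E$. On this module,
$$u(f\ot z)=\sum_iS^2(f)S(h^i)\ot h_iz.$$
The action $f'\cdot f=fS(f')$ of $H'$ on itself is isomorphic to the
regular one. Hence
\begin{equation}\label{induced}
\det(u|_{\Ind\,E})=\pm\det(S^2|_{H'})^{\dim E}.
\end{equation}

Let $Y:=\Ind\,\C$, which has dimension $D$. As an $H'$-module it is
regular, so $r(X,Y)=\pm1$. As an $H$-module it is the coadjoint module
$H^*$. This is the restriction along $\Delta$ of an $H\ot H$-module on
which each factor acts by its regular representation. Since
$(\Delta\ot\id)\mathcal R=\mathcal R_{13}\mathcal R_{23}$, we also have
$r(Y,X)=\pm1$. The formula for $\Delta(u)$ now gives
$$\det(u|_{X\ot Y})=\pm\det(u|_X)^D\det(u|_Y)^{\dim X}.$$
Finally, $X\ot Y\cong\Ind(X|_H)$. So the lemma follows by applying
(\ref{induced}) to $E=X$ and to $E=\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use the notation of Subsection \ref{count} for $\B=\Rep\,D(H)$. We take
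$\eta=\theta=u^{-1}$ in case (i), and $\eta=\vartheta=(uS(u))^{-1}$ in
case (ii). Write $D_p=p^e$, so that $v=2e$. Let $e'=e$ if $p$ is odd, and
$e'=e+1$ if $p=2$.

We have $\det(S(u)|_X)=\det(u|_{X^*})$. So in both cases Lemma \ref{det}
gives
$$\eta_b^{2D\dim X}=1\quad\text{for every module $X$ in the block }b.$$
Suppose that $\zeta$ has order $p^h$ with $h\ge e'$. Then every module in
a block with $(\eta_b)_p=\zeta$ has dimension divisible by $p^{h-e'}$.
Hence $m_p(\zeta)$, which is a sum of products $\dim L\dim P_L$, is
divisible by $p^{2(h-e')}$. If moreover $\zeta\in\kappa O$, then Lemma
\ref{mass} yields
\begin{equation}\label{final}
|O|\,p^{2(h-e')}\le p^{2e}.
\end{equation}

(i) We must show that $3k\le4e$ for odd $p$, and that $3k\le4e+4$ for
$p=2$. By Proposition \ref{bound} we may assume that $e\ge1$. We may also
assume that $k>e'$, since otherwise there is nothing to prove. The block
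of $\one$ is $b_0$, and it is fixed by $\sigma$. So $c_\sigma=1$, and we
can take $\kappa=1$ and $h=l=k$. Since $1\notin O$, the inequality
(\ref{final}) is strict. By (\ref{orbit}), it gives
\begin{align*}
k-1+2(k-e)&<2e&&\text{for odd }p,\\
k-3+2(k-e-1)&<2e&&\text{for }p=2.
\end{align*}
These are the required inequalities.

(ii) We may assume that $k-w>e'$, since otherwise the bounds below are
clear. The set $\kappa O$ contains two elements whose ratio has order
$p^{l-w}$. So one of them has order $p^h$ with $h\ge k-w$. For $p\ge5$,
(\ref{orbit}) and (\ref{final}) give $k-1+2(k-e)<2e$, that is, $3k\le4e$.
For $p=2,3$ they give $3(k-w)\le2e+2e'$. So $3k\le4e+3$ for $p=3$, and
$3k\le4e+11$ for $p=2$. Since $\qexp(H)$ divides $2n$, the theorem follows.
\end{proof}

\end{document}
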